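\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,mathtools}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\T{\mathbb{T}}
\newcommand\N{\mathbb{N}}
\newcommand\Cond{\operatorname{Cond}}
\newcommand\id{\operatorname{id}}
\newcommand\Baire{{\mathcal{B}a}}

\begin{document}

\title[Uncountable Moore--Schmidt by retraction]{A short proof of the uncountable Moore--Schmidt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jamneshan and Tao that a cocycle with values in a compact Hausdorff abelian group, for an action of any discrete group on any measure algebra, is a coboundary as soon as all of its characters are. The proof uses an equivariant measurable retraction from a torus onto the group, and needs no conditional Pontryagin duality.
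\end{abstract}

\maketitle

\section{Introduction}

\subsection{The countable theorem}

Let a discrete group $\Gamma$ act on a probability space $X=(X,\Sigma_X,\mu)$ by measure-preserving maps $T^\gamma$, and let $K=(K,+)$ be a compact Hausdorff abelian group. Write $\hat K$ for the group of its characters, the continuous homomorphisms $\chi\colon K\to\T=\R/\Z$. A family $\rho=(\rho_\gamma)_{\gamma\in\Gamma}$ of measurable maps from $X$ to $K$ is a \emph{cocycle} if
\begin{equation}\label{cocy}
\rho_{\gamma_1\gamma_2}=\rho_{\gamma_1}\circ T^{\gamma_2}+\rho_{\gamma_2}
\end{equation}
almost everywhere for each $\gamma_1,\gamma_2\in\Gamma$. It is a \emph{coboundary} if there is a measurable $F\colon X\to K$, which we call a \emph{primitive} of $\rho$, such that
\begin{equation}\label{cobound}
\rho_\gamma=F\circ T^\gamma-F
\end{equation}
almost everywhere for each $\gamma\in\Gamma$. Moore and Schmidt \cite[Theorem 4.3]{ms} showed that coboundaries can be recognized one character at a time. The following case of their result is a standard tool in the structure theory of measure-preserving systems; see for instance \cite{hk}.

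\begin{theorem}[Countable Moore--Schmidt theorem]\label{mst}
Suppose that $\Gamma$ is countable, $X$ is standard, and $K$ is metrizable. Then a cocycle $\rho$ is a coboundary if and only if $\chi\circ\rho\coloneqq(\chi\circ\rho_\gamma)_{\gamma\in\Gamma}$ is a coboundary for every $\chi\in\hat K$.
\end{theorem}

\subsection{The uncountable theorem}

Jamneshan and Tao \cite{jt} removed all three hypotheses, after making two changes to the setting. First, $K$ is given its \emph{Baire $\sigma$-algebra} $\Baire(K)$, the one generated by the continuous real-valued functions. Second, null sets are factored out from the start.

\begin{definition}[Abstract measurable maps]
Let $(X,\Sigma_X,\mu)$ be any measure space. Its \emph{measure algebra} $X_\mu$ is the $\sigma$-complete Boolean algebra of classes $[E]$ of sets $E\in\Sigma_X$ modulo null sets. An \emph{abstract measurable map} $u$ from $X_\mu$ to a measurable space $(Y,\Sigma_Y)$ is specified by its \emph{pullback} $u^*\colon\Sigma_Y\to X_\mu$, which may be any Boolean homomorphism that preserves countable joins. The set of these maps is denoted $\Cond(Y)$.

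Abstract maps from $X_\mu$ to itself are defined in the same way, and an ordinary measurable map $g$ has the pullback $g^*E=g^{-1}(E)$. All these maps are composed by the rule $(v\circ u)^*=u^*\circ v^*$. An \emph{abstract action} of $\Gamma$ is a homomorphism $\gamma\mapsto T^\gamma$ into the group of invertible abstract maps from $X_\mu$ to itself.
\end{definition}

The sum of $u,v\in\Cond(K)$ is the composition of the addition map $K\times K\to K$ with the unique element of $\Cond(K\times K)$ whose two projections are $u$ and $v$. We check in Section \ref{real-sec} that this makes $\Cond(K)$ an abelian group. \emph{Abstract cocycles} and \emph{abstract coboundaries} are defined by \eqref{cocy} and \eqref{cobound}, now with $\rho_\gamma,F\in\Cond(K)$ and with equality in $\Cond(K)$. The main result of \cite{jt} is the following.

\begin{theorem}[Uncountable Moore--Schmidt theorem]\label{mstu}
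Let $X$ be any measure space, let $\Gamma$ be any discrete group with an abstract action on $X_\mu$, and let $K$ be any compact Hausdorff abelian group. An abstract $K$-valued cocycle $\rho$ is an abstract coboundary if and only if $\chi\circ\rho$ is an abstract $\T$-valued coboundary for every $\chi\in\hat K$.
\end{theorem}

The proof in \cite{jt} chooses a primitive $\alpha_\chi$ of each $\chi\circ\rho$. It makes $\alpha_\chi$ additive in $\chi$ by splitting off the divisible group of invariant elements of $\Cond(\T)$, and then assembles the $\alpha_\chi$ into an element of $\Cond(K)$ by a conditional Pontryagin duality theorem. Most of the work lies in that theorem. It rests on descriptions of $\Cond(Y)$ for Polish spaces, for their products, and for closed but possibly non-measurable subsets of products of compact metric spaces, and on a further use of Zorn's lemma.

We leave the $\alpha_\chi$ as they are, and view them as a single map $\alpha$ into the torus $\T^{\hat K}$, which contains $K$. There is a measurable retraction $R\colon\T^{\hat K}\to K$ that commutes with translation by $K$, and
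\[
F=R\circ\alpha
\]
is a primitive of $\rho$. The map $R$ depends only on $K$. Its construction involves no measure and no dynamics, so every identity in it holds at every point and ordinary Pontryagin duality is enough. The same map supplies the group law on $\Cond(K)$. Conditional duality, the description of $\Cond$ for closed subsets, and the invariant factor all drop out of the argument.

The ingredients have precedents. The idea of splitting off a divisible subgroup is taken from \cite{jt}; we apply it to functions on the torus. The existence of $R$ is not a new statement, since it follows from the theorem of Graf and M\"agerl \cite{gm} on Baire sections of homomorphisms of compact groups (see also Kehlet \cite{kehlet}). We do not use that theorem, as the case we need has a direct proof of a few lines. Moving a cocycle into a subgroup by means of a section is a familiar step in Mackey--Zimmer theory; compare \cite{jt-mz}, where Gleason's lifting theorem plays this role for ergodic probability algebras. The contribution here is the reduction of Theorem \ref{mstu} to the existence of $R$, together with a short construction of $R$.

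Sections \ref{retract-sec}--\ref{proof-sec} contain the entire proof. Section \ref{nonab-sec}, which is not needed for it, shows that the method also applies to non-abelian groups.

\subsection{Notation and standard facts}

Products of measurable spaces carry the product $\sigma$-algebra. A measurable map $f\colon X\to Y$ defines $[f]\in\Cond(Y)$ by $[f]^*E\coloneqq[f^{-1}(E)]$, and we call $f$ a \emph{realization} of $[f]$. Clearly $g\circ[f]=[g\circ f]$ for measurable $g$.

We assume the axiom of choice. Besides the Stone--Weierstrass theorem, the proof of Theorem \ref{mstu} quotes only two results.
\begin{itemize}
\item[(a)] (Pontryagin duality, \cite[\S1.7]{rudin}) The map $k\mapsto(\chi(k))_{\chi\in\hat K}$ is an isomorphism of topological groups from $K$ onto the subgroup of $\T^{\hat K}$ formed by all homomorphisms $\hat K\to\T$.
\item[(b)] (Baer \cite{baer}) A subgroup $D$ of an abelian group is a direct summand if it is \emph{divisible}, that is, if $nD=D$ for all $n\geq1$.
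\end{itemize}

\section{An equivariant retraction}\label{retract-sec}

We first recall a standard description of the Baire $\sigma$-algebra, with the proof given in \cite[Lemma 2.1]{jt}.

\begin{lemma}[Generating the Baire $\sigma$-algebra]\label{baire}
Let $(\pi_a)$ be a family of continuous maps from a compact Hausdorff space $K$ to compact metric spaces. If the $\pi_a$ separate points, then they generate $\Baire(K)$.
\end{lemma}

\begin{proof}
Each $\pi_a$ is Baire measurable, because closed sets in a metric space are zero sets of continuous functions. Conversely, the continuous real functions that are measurable with respect to the $\pi_a$ form a uniformly closed unital algebra that separates points. By Stone--Weierstrass it contains every continuous real function.
\end{proof}

Put $G\coloneqq\T^{\hat K}$, and use (a) to regard $K$ as a subgroup of $G$, with inclusion map $\iota\colon K\to G$. By Lemma \ref{baire}, the coordinates generate the $\sigma$-algebra of $K$, as they do that of $G$. So a map into either group is measurable if and only if its coordinates are. In particular $\iota$ and the group operations of $K$ and $G$ are measurable.

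\begin{proposition}[Equivariant retraction]\label{retract}
There is a measurable map $R\colon G\to K$ such that $R\circ\iota=\id_K$ and
\begin{equation}\label{equi}
R(k+\theta)=k+R(\theta)\qquad\text{for all }k\in K,\ \theta\in G.
\end{equation}
\end{proposition}

\begin{proof}
Let $M$ be the group of all measurable functions $f\colon G\to\T$ under pointwise addition. For $\chi\in\hat K$, set
\[
M_\chi\coloneqq\{f\in M: f(k+\theta)=\chi(k)+f(\theta)\text{ for all }k\in K,\ \theta\in G\}.
\]
The subgroup $M_0$ of $K$-invariant functions is divisible: given $f\in M_0$, represent its values in $[0,1)$ and divide them by $n$. By (b), we have $M=M_0\oplus C$ for some subgroup $C$.

Each $M_\chi$ contains the coordinate function $\theta\mapsto\theta_\chi$. It is therefore a coset of $M_0$, and meets $C$ in exactly one function $f_\chi$. Since $f_\chi+f_\psi$ lies in $M_{\chi+\psi}\cap C$, we have $f_\chi+f_\psi=f_{\chi+\psi}$. By (a), the point
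\[
R(\theta)\coloneqq(f_\chi(\theta))_{\chi\in\hat K}
\]
thus lies in $K$ for every $\theta\in G$. The map $R$ has measurable coordinates, and satisfies \eqref{equi} because $f_\chi\in M_\chi$. After subtracting the constant $R(0)\in K$, we also have $R(k)=k$ for $k\in K$.
\end{proof}

\section{Realizing abstract maps}\label{real-sec}

For $u,v\in\Cond(Y)$, the sets $E$ with $u^*E=v^*E$ form a $\sigma$-algebra. Hence, if the maps $\pi_a$ generate $\Sigma_Y$, then
\begin{equation}\label{unique}
\pi_a\circ u=\pi_a\circ v\text{ for all }a\quad\Longrightarrow\quad u=v.
\end{equation}

The next lemma goes back to Sikorski \cite{sikorski} for $\T$. For $K$ it is proved in \cite[Proposition 5.4]{jt} by a transfinite construction, which the retraction replaces.

\begin{lemma}[Realization]\label{real}
If $Y$ is one of $\T$, $G$, $K$, then every $u\in\Cond(Y)$ has a realization.
\end{lemma}

\begin{proof}
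Let $Y=\T$. Binary expansion gives Borel maps $h\colon\T\to\{0,1\}^\N$ and $p\colon\{0,1\}^\N\to\T$ with $p\circ h=\id_\T$. For each $n$, choose $E_n\in\Sigma_X$ representing $(h\circ u)^*\{y:y_n=1\}$, and put $e\coloneqq(1_{E_n})_{n\in\N}$. Then $h\circ u=[e]$ by \eqref{unique}, so $u=p\circ h\circ u=[p\circ e]$.

If $Y=G$, realize each coordinate of $u$ by a function $g_\chi\colon X\to\T$. Then $u=[(g_\chi)_{\chi\in\hat K}]$ by \eqref{unique}.

If $Y=K$, write $\iota\circ u=[g]$ with $g\colon X\to G$. Then $u=R\circ\iota\circ u=[R\circ g]$.
\end{proof}

We can now justify the group law on $\Cond(Y)$ for these three groups. Given $[f],[g]\in\Cond(Y)$, the element $[(f,g)]\in\Cond(Y\times Y)$ has projections $[f]$ and $[g]$, and by \eqref{unique} no other element does. So the sum is well defined, and
\begin{equation}\label{sum}
[f]+[g]=[f+g].
\end{equation}
Thus $\Cond(Y)$ is an abelian group, being a quotient of the group of measurable maps $X\to Y$. By \eqref{sum}, composition on the left with a measurable homomorphism between these groups preserves sums.

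\section{Proof of the uncountable theorem}\label{proof-sec}

We now prove Theorem \ref{mstu}. If $F$ is a primitive of $\rho$, then applying $\chi$ to \eqref{cobound} shows that $\chi\circ F$ is a primitive of $\chi\circ\rho$.

Conversely, suppose that each $\chi\circ\rho$ has a primitive $\alpha_\chi\in\Cond(\T)$, so that
\[
\alpha_\chi\circ T^\gamma=\chi\circ\rho_\gamma+\alpha_\chi\qquad\text{for all }\gamma\in\Gamma.
\]
By Lemma \ref{real}, we may write $\alpha_\chi=[g_\chi]$ and $\rho_\gamma=[r_\gamma]$, with $g_\chi\colon X\to\T$ and $r_\gamma\colon X\to K$ measurable. Put
\[
g\coloneqq(g_\chi)_{\chi\in\hat K}\colon X\to G,\qquad \alpha\coloneqq[g],\qquad F\coloneqq R\circ\alpha\in\Cond(K).
\]
The elements $\alpha\circ T^\gamma$ and $[r_\gamma+g]$ of $\Cond(G)$ have the same coordinates, so they are equal by \eqref{unique}. Using \eqref{equi} and \eqref{sum}, we obtain
\[
F\circ T^\gamma=R\circ(\alpha\circ T^\gamma)=[R\circ(r_\gamma+g)]=[r_\gamma+R\circ g]=\rho_\gamma+F
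\]
for every $\gamma\in\Gamma$. Hence $\rho$ is an abstract coboundary. \qed

\begin{remark}[Concrete cocycles]
Suppose that the action and the cocycle are given by point maps. With $f\coloneqq R\circ g$, the conclusion says that each character of $\rho_\gamma-f\circ T^\gamma+f$ vanishes almost everywhere. If $K$ is metrizable, then $\hat K$ is countable, and Theorem \ref{mst} follows.

In general the null set has to depend on the character. Let $\Z$ act trivially on $[0,1]$ with Lebesgue measure, let $K=\T^{[0,1]}$, and, adapting \cite[Example 5.2]{jt}, put $\rho_n(x)\coloneqq(\frac n2 1_{x=y})_{y\in[0,1]}$. Each $\chi\circ\rho_n$ vanishes outside a finite set, so each $\chi\circ\rho$ is a coboundary. But $\rho_1$ vanishes nowhere, while $f\circ T^1-f=0$ for every $f$. So the concrete statement in \cite[Conjecture 6.1]{jt} needs some hypothesis on the action. (The argument given there for tori presupposes that the action is free.)
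\end{remark}

\section{Non-abelian groups}\label{nonab-sec}

Commutativity was essential only in the construction of $R$. We close with a second construction, which uses neither (a) nor (b) and works for all compact Hausdorff groups. In multiplicative notation, \eqref{cocy} and \eqref{cobound} read $\rho_{\gamma_1\gamma_2}=(\rho_{\gamma_1}\circ T^{\gamma_2})\rho_{\gamma_2}$ and $\rho_\gamma=(F\circ T^\gamma)F^{-1}$.

\begin{theorem}[Non-abelian version]
Let $X$ and $\Gamma$ be as in Theorem \ref{mstu}, and let $K$ be a compact Hausdorff group. An abstract $K$-valued cocycle $\rho$ is an abstract coboundary if and only if $\pi\circ\rho$ is an abstract $U(n)$-valued coboundary for every continuous irreducible representation $\pi\colon K\to U(n)$.
\end{theorem}

\begin{proof}
List these representations as $\pi_a\colon K\to G_a$, where $a$ ranges over a well-ordered set. They separate points by the Peter--Weyl theorem, so $K$ is a closed subgroup of $G\coloneqq\prod_aG_a$, and Lemma \ref{baire} applies.

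Following Federer and Morse \cite{fm}, take a continuous surjection $p_a$ from the Cantor set $\Delta\subset[0,1]$ onto $G_a$, and put $h_a(z)\coloneqq\min p_a^{-1}(z)$. Then $p_a\circ h_a=\id$, and the sets $\{h_a\leq t\}=p_a(\Delta\cap[0,t])$ are compact. So $h_a$ is Borel, and has a unique minimizer on each non-empty closed set. Since $\Delta\cong\{0,1\}^\N$, these maps can replace binary expansion in Lemma \ref{real}. Sections \ref{real-sec} and \ref{proof-sec} then apply in multiplicative notation, once we have a measurable $R\colon G\to K$ with $R(k\theta)=kR(\theta)$ for all $k\in K$, $\theta\in G$, and with $R(1)=1$.

We select the lexicographically least point $s(\theta)$ of each coset $K\theta$. That is, we recursively let $s_a(\theta)$ be the minimizer of $h_a$ on
\begin{equation}\label{fibre}
\{y_a: y\in K\theta,\ y_b=s_b(\theta)\text{ for all }b<a\}.
\end{equation}
By compactness, these sets are closed and non-empty, and $s(\theta)\in K\theta$. Clearly $s(k\theta)=s(\theta)$ for $k\in K$. So $R(\theta)\coloneqq\theta s(\theta)^{-1}s(1)$ has the required properties, provided that each $s_a$ is measurable. We prove this by induction on $a$.

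For $J\subset I\coloneqq\{b:b<a\}$, put $K_J\coloneqq\{k\in K:k_b=1\text{ for all }b\in J\}$. By compactness, $\pi_a(K_I)$ is the intersection of the closed sets $\pi_a(K_J)$ with $J$ finite. As $G_a$ is second countable, countably many of these sets have the same intersection, so $\pi_a(K_I)=\pi_a(K_J)$ for some countable $J\subset I$. The set \eqref{fibre} equals $\pi_a(K_I)s_a(\theta)=\pi_a(K_J)s_a(\theta)$, and so it does not change if we impose $y_b=s_b(\theta)$ only for $b\in J$. Therefore $h_a(s_a(\theta))\leq t$ if and only if
\[
\bigl((s_b(\theta)\theta_b^{-1})_{b\in J},\ \theta_a\bigr)\in
\bigl\{\bigl((k_b)_{b\in J},\ k_a^{-1}z\bigr):k\in K,\ h_a(z)\leq t\bigr\}.
\]
The left side is measurable in $\theta$ by the induction hypothesis. The right side is a compact subset of a countable product of compact metric spaces, and hence is measurable. Thus $h_a\circ s_a$ is measurable, and so is $s_a=p_a\circ h_a\circ s_a$.
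\end{proof}

\end{document}
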